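# Optimal Brownian approximation in the nonstandard invariance principle for Young towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Young towers with return time tails $O(t^{-2})$, we couple the Birkhoff sums of any vector-valued Hölder observable with a single Brownian motion, with error of order $\sqrt n$ in weak $L^2$. This strengthens the nonstandard weak invariance principle of Lima, Matheus and Melbourne, under weaker hypotheses. It yields optimal rates of convergence, an optimal almost sure invariance principle and a generalised law of the iterated logarithm. These apply to Bunimovich stadia and to billiards with cusps. When excursions do not overshoot their endpoints, we also find the exact asymptotics of the Prokhorov and Wasserstein distances to Brownian motion.

## 1. Introduction

### Previous results

The central limit theorem (CLT) with normalisation $\sqrt{n\log n}$ holds for critical intermittent maps [G], Bunimovich stadia [BG], infinite horizon Lorentz gases [SV] and billiards with cusps [BCD]. The corresponding weak invariance principle (WIP) was proved for individual models in [DM, CD, BCD].

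Lima, Matheus and Melbourne [LMM, Theorem 4.2(a)] proved a general WIP, which covers the stadium. They consider a scalar observable whose first return sum is $K+H$, with $K$ piecewise constant and $H\in L^{2+\epsilon}$. They assume that both $K$ and the return time satisfy nondegenerate nonstandard CLTs. Their theorem gives no rate and no almost sure information.

For independent summands, the almost sure theory is due to Einmahl and Li [E, EL], and sharp coupling inequalities are due to Sakhanenko [Sa]. Bálint and Terhesiu [BT] extended Einmahl's almost sure invariance principle (ASIP) and the generalised law of the iterated logarithm (LIL) to the displacement of the Lorentz gas. Their error is $o(c_n)$, where $\sum c_n^{-2}<\infty$ and $c_n$ satisfies further regularity and summability conditions. Such an error is too large to imply the WIP. They leave stadia and cusps open.

The rates in the WIP for towers that I know of, such as [AM], require more than two moments. So do the sharp ASIP rates of [CDKM].

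### What is new

1. **One coupling inequality** (Theorem 1) implies both the WIP and the ASIP. It holds in every dimension and needs only an upper bound on the tail. It assumes no CLT and no decomposition $K+H$.
2. **The ASIP holds with error $o(c_n)$ exactly when $\sum c_n^{-2}<\infty$**, and the generalised LIL holds (Corollary 2). This includes stadia and cusps.
3. **The optimal rates in the WIP** are $(\log n)^{-1/2}$ in Wasserstein distance and $(\log n)^{-1/3}$ in Prokhorov distance. Under a geometric condition we find the exact constants (Theorem 3).

We do not discuss the diffusive case $K=0$ of [LMM, Theorem 4.2(b)].

## 2. Setting and results

We use a symbolic setting that covers maps and flows together. Section 3 shows that it contains the setting of [LMM, Theorem 4.2(a)].

Let $\mathcal A$ be a countable alphabet, $F$ the shift on $\Omega=\mathcal A^{\mathbb Z}$, and $\mu$ an invariant probability measure. Let $\varphi:\Omega\to(0,\infty)$ be measurable with $\inf\varphi>0$, and put $\bar\varphi=\int\varphi\,d\mu$. Let $f_t$ be the suspension flow on $\Omega^\varphi=\{(\xi,u):0\le u<\varphi(\xi)\}$. An *excursion* is an orbit segment between consecutive visits to the base. For measurable $v:\Omega^\varphi\to\mathbb R^d$ put
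$$S_t=\int_0^t v\circ f_s\,ds,\qquad V(\xi)=\int_0^{\varphi(\xi)}v(\xi,u)\,du .$$

For flows, the initial point has law $\nu=(\mu\times\text{Lebesgue})/\bar\varphi$. For maps, $\varphi$ is integer-valued, $v(\xi,u)=v(\xi,\lfloor u\rfloor)$, and $\nu=(\mu\times\text{counting})/\bar\varphi$. In that case $S_t$ is the linear interpolation of the Birkhoff sums.

Throughout we assume that $\int V\,d\mu=0$ and that there are $C_0>0$, $\theta\in(0,1)$ and $\rho:\mathcal A\to\{1,2,\dots\}$ with the following properties.

* **(H1)** The conditional law of $\xi_0$ given $(\xi_1,\xi_2,\dots)=x$ is a probability kernel $g(\cdot|x)$. It satisfies $g(a|x)\le e^{C_0\theta^k}g(a|y)$ whenever $x,y$ share their first $k\ge0$ letters.
* **(H2)** $\varphi(\xi)+\int_0^{\varphi(\xi)}|v(\xi,u)|\,du\le\rho(\xi_0)$, and $\mu(\rho(\xi_0)>t)\le C_0t^{-2}$ for $t>0$.
* **(H3)** $|V(\xi)-V(\xi')|+|\varphi(\xi)-\varphi(\xi')|\le\rho(\xi_0)\theta^m$ whenever $m\ge0$ and $\xi_j=\xi'_j$ for $|j|\le m$.

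For real $n\ge1$ define the truncated covariance
$$\Sigma_n=\bar\varphi^{-1}\int VV^{T}\,1_{\{|V|\le\sqrt n\}}\,d\mu .$$

**Theorem 1.** *On an extension of $(\Omega^\varphi,\nu)$ there is a standard $d$-dimensional Brownian motion $B$ such that*
$$\Delta_n:=\sup_{0\le t\le n}\big|S_t-\Sigma_n^{1/2}B_t\big|$$
*satisfies, for some constant $C$,*
$$\mathbb P(\Delta_n>x\sqrt n)\le Cx^{-2}\qquad\text{for all integers }n\ge1\text{ and all }x>0 .$$

Some of the consequences use further conditions.

* **(N)** $S_n/\sqrt{n\log n}$ converges in law to $N(0,\Sigma)$.
* **(T)** $\mu(|V|>t)\sim\kappa\bar\varphi\,t^{-2}$ for some $\kappa>0$.
* **(S)** $\mu(e>t)=o(t^{-2})$, where $e(\xi)=\sup_{0\le t\le\varphi(\xi)}|S_t(\xi,0)-\tfrac12V(\xi)|-\tfrac12|V(\xi)|$.

Condition (T) gives $\operatorname{tr}\Sigma_n\sim\kappa\log n$. For $d=1$, condition (S) says that during a long excursion the sum stays essentially between its initial and final values.

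**Corollary 2.**

(a) *Let $a_n/\sqrt n\to\infty$. The following are equivalent:*

* *$S_n/a_n\to N(0,\Sigma)$ in law;*
* *$n\Sigma_n/a_n^2\to\Sigma$;*
* *$(S_{nt}/a_n)_{t\in[0,1]}\to\Sigma^{1/2}B$ in law in $C([0,1],\mathbb R^d)$.*

(b) *Let $c_n>0$ be nondecreasing. If $\sum c_n^{-2}<\infty$, then $\Delta_n=o(c_n)$ a.s. If (T) holds and $\sum c_n^{-2}=\infty$, then $\limsup\Delta_n/c_n=\infty$ a.s. for every coupling of $S$ with $B$, and also $\limsup c_n^{-1}\sup_{t\le n}|S_t|=\infty$ a.s.*

(c) *Write $L_2=\log\log$ and $L_3=\log\log\log$. Under (N), almost surely,*
$$\limsup_{n\to\infty}\frac{|S_n|}{\sqrt{2n\log n\;L_2n\,\big(1+L_2n\,\sin^2(L_3n)\big)}}=\|\Sigma\|^{1/2}.$$

Here $\|\cdot\|$ is the operator norm. The normalising sequence in (c) is that of [EL]. By (b), under (T) the simpler sequence $\sqrt{n\log n\,L_2n}$ gives an infinite upper limit.

Let $d_P$ and $\mathcal W_p$ be the Prokhorov and $p$-Wasserstein distances between laws on $C([0,1],\mathbb R^d)$ with the uniform norm. Let $B^\Theta$ denote Brownian motion with covariance matrix $\Theta$.

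**Theorem 3.** *Assume (N), and let $1\le p<2$ and $a_n\sim\sqrt{n\log n}$. Put $W_n(t)=S_{nt}/a_n$ and $\Theta_n=n\Sigma_n/a_n^2$, so that $\Theta_n\to\Sigma$.*

(a) *$\mathcal W_p(W_n,B^{\Theta_n})=O((\log n)^{-1/2})$ and $d_P(W_n,B^{\Theta_n})=O((\log n)^{-1/3})$.*

(b) *Assume also (T), so that $\kappa=\operatorname{tr}\Sigma$. For every bounded sequence of covariance matrices $\Theta_n'$,*
$$\liminf\,(\log n)^{1/2}\,\mathcal W_p(W_n,B^{\Theta'_n})\ge\tfrac12\sqrt\kappa\;\Gamma(1-\tfrac p2)^{1/p},$$
$$\liminf\,(\log n)^{1/3}\,d_P(W_n,B^{\Theta_n'})\ge(\kappa/4)^{1/3}.$$

(c) *Assume (T) and (S), and that $\Sigma$ is invertible. For $\Theta_n'=\Theta_n$, both limits in (b) exist and equal the stated constants.*

For example, let $d=1$ and scale $v$ so that $\Sigma=1$. Under (T) and (S), the process $W_n(t)=S_{nt}/\sqrt{n\Sigma_n}$ satisfies
$$d_P(W_n,B)\sim(4\log n)^{-1/3},\qquad \mathcal W_1(W_n,B)\sim\tfrac12\sqrt{\pi/\log n}. \tag{1}$$
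The constants do not depend on the dynamical system.

**Comparison with the limiting covariance.** Let $\Sigma$ be invertible and $\Theta$ close to $\Sigma$. Then $\mathcal W_p(B^\Theta,B^\Sigma)\asymp\|\Theta-\Sigma\|$. For the upper bound, drive both processes by the same $B$. For the lower bound, use the functionals $f\mapsto|z\cdot f(1)|$ with $|z|=1$. So under (N) and (T), parts (a) and (b) give
$$\mathcal W_p(W_n,B^\Sigma)\asymp(\log n)^{-1/2}+\|\Theta_n-\Sigma\|. \tag{2}$$
Markov's inequality for third moments also gives $d_P(B^\Theta,B^\Sigma)=O(\|\Theta-\Sigma\|^{3/4})$.

For stadia and cusps I do not determine how fast $\Sigma_n/\log n$ converges. For those models, the upper bounds on the distance to standard Brownian motion refer to the normalisation $\sqrt{n\Sigma_n}\sim\sqrt{\Sigma\,n\log n}$.

## 3. Examples

**The setting of [LMM].** There, $F:Z\to Z$ has a full-branch Gibbs–Markov quotient, and the tower has a piecewise constant height $R_\tau$. Pass to the natural extension $(z_j)_{j\in\mathbb Z}$ and let $\xi$ be the itinerary. Bounded distortion is (H1).

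Young's contraction conditions [Y], which [LMM] assume through [BG], give
$$d_Z(F^mz,F^mz')\le C(\theta^m+\theta^{s(z,z')-m}),$$
where $s$ is the separation time. Apply this to $z_{-m},z'_{-m}$. It shows that $d_Z(z_0,z_0')\le2C\theta^m$ if the itineraries agree on $[-m,m]$. Hence a dynamically Hölder observable is, on each level of the tower, a uniformly Hölder function of $\xi$. It extends to $\Omega$ by continuity. So (H2) and (H3) hold with $\rho$ a multiple of $R_\tau$, provided only that
$$\mu(R_\tau>t)=O(t^{-2}).$$

Under the hypotheses of [LMM, Theorem 4.2(a)], this bound is given by their Lemma 4.1. Their proof also shows that $V=K_\tau+H_\tau$, where $H_\tau\in L^2$ and $\mu(|K_\tau|>t)\sim\sigma^2\bar\varphi\,t^{-2}$ with $\sigma^2=\sigma_K^2/\bar R$. So (T) holds with $\kappa=\sigma^2$, and $\Sigma_n\sim\sigma^2\log n$.

Thus Corollary 2(a) contains their theorem. Moreover, **Theorem 1, Corollary 2 and Theorem 3(a),(b) hold whenever their theorem applies.** By [LMM, §§6–7] this includes their intermittent maps, billiards with cusps, and the stadium map.

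The stadium flow is covered in the same way, with $\varphi$ the flight time of an excursion. Each excursion crosses the rectangular part of the table, so $\inf\varphi>0$.

**Exact constants in the stadium.** Let $v$ be a mean zero Hölder observable of the stadium map. Suppose that, on the collisions perpendicular to the flat sides, $v$ is nonnegative and not identically zero. Then its average $I_v$ over those collisions is positive, while $v^-=\max(-v,0)$ has $I_{v^-}=0$.

By [LMM, Lemma 7.3 and the proof of Theorem 4.2], the sum $V^-$ of $v^-$ over an excursion lies in $L^2$. During an excursion we have $-V^-\le S_t\le V+V^-$, so $e\le V^-$. Hence (S) holds, and so does (1) after scaling $v$. The same argument applies to the critical Liverani–Saussol–Vaienti map [LMM, Example 6.1] whenever $v(0)\ne0$.

**The infinite horizon Lorentz gas.** Let $v$ be the $\mathbb Z^2$-valued cell change function, and assume that there are two nonparallel corridors. The following facts are from [SV]; see also [MPT, §§2–3].

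* The billiard map has a tower with exponential tails, on which $v$ is piecewise constant.
* The sum of $|v|$ over an excursion has tail $O(t^{-2})$, and $\nu(|v|>t)\sim ct^{-2}$.
* Condition (N) holds with $\Sigma$ invertible.
* For each $b$, the probability that a flight and one of the next $b\log t$ flights both exceed $t$ is $O(t^{-2-\epsilon})$, for some $\epsilon>0$ [SV, Lemma 16].

The first two facts give (H1)–(H3). The first and last show that the total length of all flights in an excursion other than the longest has tail $o(t^{-2})$. They also show that the longest flight has tail asymptotic to $c\bar\varphi t^{-2}$. This gives (S) and (T).

Pène and Terhesiu [PT] proved the expansion $1-(\Sigma s\cdot s)\log(1/|s|)+O(|s|^2)$ for the leading eigenvalue of the twisted transfer operator, with eigenprojection Lipschitz at $0$. Take $a_n=\sqrt{n\log n}$. For fixed $s$, their result gives
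$$\mathbb Ee^{is\cdot W_n(1)}=e^{-\Sigma s\cdot s/2}+O(L_2n/\log n).$$
By Theorem 1, the left side also equals $e^{-\Theta_ns\cdot s/2}+O((\log n)^{-1/2})$. So $\|\Theta_n-\Sigma\|=O((\log n)^{-1/2})$. With the classical normalisation we therefore obtain
$$d_P(W_n,B^\Sigma)\sim\Big(\frac{\operatorname{tr}\Sigma}{4\log n}\Big)^{1/3},\qquad\mathcal W_p(W_n,B^\Sigma)\asymp(\log n)^{-1/2}.$$

## 4. Independent blocks

Call a family of random variables $(Z_n)$ *admissible* if $\mathbb P(|Z_n|>x\sqrt n)\le Cx^{-2}$ for all $n,x$. Finite sums of admissible families are admissible. So is any family with $\|Z_n\|_3=O(\sqrt n)$. An admissible family satisfies $\|Z_n\|_q=O(\sqrt n)$ for all $q<2$.

The integer $N$ in the next proposition matters only for Theorem 3(c). Elsewhere one can take $N=1$. Constants $C$ may depend on $N$, but constants $C_*$ do not.

**Proposition 4.** *Fix $N\ge1$. On an extension of $(\Omega^\varphi,\nu)$ there are times $0<T_0<T_1<\cdots$ at which the orbit visits the base, and i.i.d. vectors $(X_k,X_k',w_k,\zeta_k)\in\mathbb R^{d+3}$, $k\ge1$. They satisfy $\mathbb EX_1=0$, $\tau:=\mathbb EX'_1\ge N\bar\varphi$, and the following.*

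**(B1)** *We have $\max(1,|X_k|,|X'_k|)\le w_k$, $\mathbb P(w_1>t)\le Ct^{-2}$ and $\zeta_1\in L^3$. Also*
$$T_k-T_{k-1}+\int_{T_{k-1}}^{T_k}|v\circ f_t|\,dt\le w_k .$$
*The excursions in $[T_{k-1},T_k]$, with one exception, contribute at most $\zeta_k$ in total to this integral.*

**(B2)** *The errors $H_k=(S_{T_k}-S_{T_0},\,T_k-T_0)-\sum_{i=1}^k(X_i,X_i')$ satisfy*
$$|H_k-H_{k-1}|\le C_*,\qquad\Big\|\max_{k\le m}|H_k|\Big\|_3\le C_*\sqrt m .$$

**(B3)** *The variable $w_0=T_0+\int_0^{T_0}|v\circ f_t|\,dt$ satisfies $\mathbb P(w_0>t)\le Ct^{-1/2}$. The family $I_n=\int_0^{n\wedge T_0}|v\circ f_t|\,dt$ is admissible.*

**(B4)** *The matrix $\widehat\Sigma(t)=\tau^{-1}\mathbb E[X_1X_1^T;\,w_1\le t]$ satisfies $\|\widehat\Sigma(\sqrt n)-\Sigma_n\|\le C$. Under (T), $\mathbb P(|X_1|>t)\sim\kappa\tau t^{-2}$.*

The coding below follows Kalikow [Ka] and Comets, Fernández and Ferrari [CFF]. Korepanov [Ko] used Bernoulli codings of towers to prove ASIPs. In addition, we keep every letter of large weight logarithmically far from the ends of its block. This makes the increments in (B2) bounded, and replaces the hypothesis on $K+H$.

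**Proof.** *Step 1: kernels of finite range.* Fix a letter $a_*$. For $k\ge0$ put
$$\gamma_k(a|x)=g(a|x_1\dots x_ka_*a_*\dots),\qquad\alpha_k=e^{-C_0\theta^k/(1-\theta)},$$
and let $\alpha_{-1}=0$. For $k\ge1$ let $\epsilon_k=\alpha_{k-1}/\alpha_k=e^{-C_0\theta^{k-1}}$. By (H1), $\epsilon_k\gamma_k\le\gamma_{k-1}\le\gamma_k/\epsilon_k$. Hence
$$q_0=\gamma_0,\qquad q_k=\frac{\alpha_k\gamma_k-\alpha_{k-1}\gamma_{k-1}}{\alpha_k-\alpha_{k-1}}$$
are probability kernels, and $q_k$ depends only on $x_1,\dots,x_k$. They satisfy
$$q_k(a|x)\le2\gamma_k(a|x)\le2e^{C_0}\mu(\xi_0=a),\qquad g=\sum_{k\ge0}(\alpha_k-\alpha_{k-1})q_k .$$

In particular $q_k(\rho\ge m\,|\,x)\le C_1^2m^{-2}$, where $C_1^2=2C_0e^{C_0}$. Given a uniform variable $U\in(0,1)$, sample a letter $\Psi(k,U;x_1,\dots,x_k)$ from $q_k(\cdot|x)$ as follows. Assign to the letters with $\rho=m$ subintervals, of the appropriate lengths, of $\big(q_k(\rho>m|x),\,q_k(\rho\ge m|x)\big]$. Then $\rho(\Psi)\le C_1U^{-1/2}$.

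*Step 2: cuts.* Let $\omega_j=(K_j,U_j)$, $j\in\mathbb Z$, be i.i.d. under a measure $\mathbb Q$. Here $U_j$ is uniform and independent of $K_j$, and $\mathbb Q(K_j\le k)=\alpha_k$. Put
$$\eta_j=C_1U_j^{-1/2},\qquad D_j=\max\{K_j,\lfloor\log U_j/\log\theta\rfloor\}.$$
Then $\mathbb Q(D_j=0)>0$, $\mathbb Q(D_j>m)\le C\theta^m$, and
$$\eta_j\le C_*\theta^{-D_j/2}. \tag{3}$$

Call $s\in\mathbb Z$ a *cut* if both of the following events occur:
$$A_s^-=\{D_j\le s-1-j\ \ \forall j<s\},\qquad A_s^+=\{D_j\le j-s\ \ \forall j\ge s\}.$$
This has probability $p_0=\prod_{m\ge0}\mathbb Q(D_0\le m)^2>0$. By ergodicity, there are a.s. infinitely many cuts in both directions. Moreover,
$$\mathbb Q(\text{no cut in }[1,m])\le Ce^{-c\sqrt m}. \tag{4}$$
To see this, let $l=\lfloor\sqrt m\rfloor$ and impose the defining inequalities only for $j\in[s-l,s+l)$. These weaker events have probability at least $p_0$, and they are independent at sites $2l$ apart. Each differs from the cut event by probability $O(\theta^l)$. So the left side of (4) is at most $(1-p_0)^{\lfloor m/2l\rfloor}+Cm\theta^l$.

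Now consider the recursion
$$\xi_j=\Psi(K_j,U_j;\xi_{j+1},\dots,\xi_{j+K_j}).$$
If $s$ is a cut, the recursion determines $\xi_{s-1},\xi_{s-2},\dots$ successively from $\omega_{s-1},\omega_{s-2},\dots$. So it has a unique solution $\xi=\xi(\omega)$. We have $\rho(\xi_j)\le\eta_j$, and the letters between two cuts depend only on the $\omega_j$ between those cuts.

The solution has law $\mu$. Indeed, draw the letters at sites $j>M$ from $\mu$, independently of $\omega$, and run the recursion downwards. By (H1) and Step 1, the result has law $\mu$. It agrees with $\xi(\omega)$ to the left of every cut $s\le M$. Let $M\to\infty$.

*Step 3: blocks.* Let $\mathbb P$ be the lift of $\nu$ to pairs $(\omega,u)$. It is $\bar\varphi^{-1}$ times a product measure, restricted to $\{u<\varphi(\xi)\}$. Its $\omega$-marginal has density $\varphi/\bar\varphi\le\eta_0/\bar\varphi$ with respect to $\mathbb Q$.

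Let $\varphi_m(\xi)$ be the infimum of $\varphi$ over the sequences that agree with $\xi$ on $[-m,m]$. Let $m_0=\min\{m\ge0:u<\varphi_m(\xi)\}$. By (H3), $m_0$ is finite exactly when $u<\varphi(\xi)$, and $\mathbb P(m_0>m)\le C\theta^m$.

Let $s_0$ be the first cut greater than $m_0$, and let $s_k$ be the $N$-th cut after $s_{k-1}$. Define
$$b_k=(\omega_j)_{s_{k-1}\le j<s_k},\qquad T_k=\sum_{0\le j<s_k}\varphi(F^j\xi)-u .$$

The event $\{u<\varphi,\ s_k=s\}$ has the form $E\cap A_s^+$, where $E$ depends only on $u$ and $(\omega_j)_{j<s}$. This is because, when $s$ is a cut, all earlier letters and earlier cuts are determined by $(\omega_j)_{j<s}$. Conditionally on this event and on those variables, $(\omega_{s+j})_{j\ge0}$ therefore has law $\mathbb Q(\cdot|A_0^+)$. Later cuts are determined by $(\omega_j)_{j\ge s}$. Hence $b_1,b_2,\dots$ are i.i.d. under $\mathbb P$.

The same argument applies to $\mathbb Q^0=\mathbb Q(\cdot\,|\,0\text{ is a cut})$, with $s_0=0$. This measure is invariant under the shift to the next cut. So under $\mathbb Q^0$ the two-sided sequence $(b_k)_{k\in\mathbb Z}$ is i.i.d., with the same block law. Write $\mathbb E^0$ for expectation under $\mathbb Q^0$. For integrable $\psi$, Kac's formula gives
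$$\mathbb E^0\sum_{0\le j<s_1}\psi(F^j\omega)=\frac N{p_0}\int\psi\,d\mathbb Q. \tag{5}$$

*Step 4: block sums.* Let $Y_k=\sum_{s_{k-1}\le j<s_k}(V,\varphi)(F^j\xi)$. Define $(X_k,X_k')=\mathbb E^0[Y_k|b_k]$, regarded as a function of $b_k$. By (5), $\mathbb EX_1=0$ and $\tau=N\bar\varphi/p_0$.

For a site $j$ in block $k$, let $d_j=\min(j-s_{k-1},\,s_k-1-j)$. The definition of a cut gives $D_j\le d_j$. If two configurations share the blocks $b_{k-i},\dots,b_{k+i}$, then by (H3) and (3) their values of $Y_k$ differ by at most
$$\sum_j\eta_j\theta^{d_j+i}\le C_*\theta^i\sum_j\theta^{d_j/2}\le C_*\theta^i. \tag{6}$$

Under $\mathbb Q^0$ we can therefore write $Y_k-(X_k,X'_k)=\sum_{i\ge1}Y_{k,i}$, where
$$Y_{k,i}=\mathbb E^0[Y_k|b_{k-i},\dots,b_{k+i}]-\mathbb E^0[Y_k|b_{k-i+1},\dots,b_{k+i-1}].$$
These variables are centred and bounded by $C_*\theta^i$. For fixed $i$, they are independent as $k$ runs through a residue class modulo $2i+1$. Burkholder's maximal inequality bounds the $L^3$ norm in (B2) by $C_*\sum_i(2i+1)\theta^i\sqrt m$. This proves (B2) under $\mathbb Q^0$.

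Under $\mathbb P$, replace everything to the left of $s_0$ by independent blocks. The new configuration, viewed from $s_0$, has law $\mathbb Q^0$. By (6), each $Y_k$ changes by at most $C_*\theta^{k-1}$. This is summable, so (B2) holds under $\mathbb P$.

*Step 5: tails and covariance.* Let $w_k=\sum_j\eta_j$ and $\zeta_k=w_k-\max_j\eta_j$, where $j$ runs over block $k$. The pathwise statements in (B1) follow from (H2).

We compute the laws under $\mathbb Q^0\le p_0^{-1}\mathbb Q$. If $\zeta_1>t$ and $s_1\le t^{0.1}$, then two of the $\eta_j$ with $0\le j<t^{0.1}$ exceed $t^{0.9}$. Together with (4), this gives $\mathbb Q^0(\zeta_1>t)\le Ct^{0.2-3.6}$. So $\zeta_1\in L^3$. By (5), $\mathbb Q^0(\max_j\eta_j>t)\le Ct^{-2}$. This proves (B1).

Let $V_*$ be the value of $V(F^j\xi)$ at the site of block 1 with the largest $\eta_j$. Then $|V_*|\le w_1$ and $|X_1-V_*|\le C_*+\zeta_1$. By (5),
$$\tau\Sigma_n=\mathbb E^0\big[V_*V_*^T;\,|V_*|\le\sqrt n\big]+O(\mathbb E\zeta_1^2).$$
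Replacing the condition $|V_*|\le\sqrt n$ by $w_1\le\sqrt n$ costs at most $n\,\mathbb P(w_1>\sqrt n)\le C$. Replacing $V_*$ by $X_1$ then costs at most $2\,\mathbb E[w_1(C_*+\zeta_1)]$. This is finite because $w_1\in L^{3/2}$ and $\zeta_1\in L^3$.

The number of other sites in the block with $\eta_j>t$ is an integer at most $\zeta_1/t$, hence at most $(\zeta_1/t)^3$. So (5) also gives
$$\mathbb Q^0(|V_*|>t)=(\tau/\bar\varphi)\,\mu(|V|>t)+O(t^{-3}).$$
Since $X_1-V_*\in L^3$, this completes the proof of (B4).

*Step 6: the initial segment.* Since $\eta_0\in L^{3/2}(\mathbb Q)$, Hölder's inequality gives $\mathbb P(E)\le C\,\mathbb Q(E)^{1/3}$ for events $E$ depending on $\omega$. By (4) and the tail bound for $m_0$, we get $\mathbb P(s_0>m)\le Ce^{-c\sqrt m}$. The bound on the density also gives
$$\mathbb P(\eta_j>t)\le Ct^{-1},\qquad\mathbb P(\eta_i>t,\ \eta_j>t)\le Ct^{-3}\quad(i\ne j).$$

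Let $\zeta_0$ be the sum of all but the largest of $\eta_0,\dots,\eta_{s_0-1}$. As in Step 5, $\mathbb P(\zeta_0>t)\le Ct^{0.2-2.7}$. The largest of these variables exceeds $t$ with probability at most $Ct^{0.1-1}$. This gives the bound on $w_0$.

Finally, for every $y>0$,
$$I_n\le\zeta_0+y+\int_0^n\big(|v|1_{\{\eta_0>y\}}\big)\circ f_t\,dt,$$
where $f_t$ now acts on pairs $(\omega,u)$. By stationarity, the integral has mean at most $n\bar\varphi^{-1}\int\eta_01_{\{\eta_0>y\}}\,d\mathbb Q\le Cn/y$. Hence $\mathbb P(I_n>3y)\le Cn/y^2$. ∎

## 5. Gaussian approximation, one scale at a time

After Poissonisation, jumps of different dyadic sizes are independent. A crude polynomial rate at each scale is then enough, because the errors form a geometric series. Put $\beta=1/72$.

**Lemma 5.** *Let $J$ be a compensated compound Poisson process in $\mathbb R^d$, with jumps of norm at most $1$ and rate at most $\lambda$. Let $\Phi=\operatorname{Cov}J_1$. Then $J$ can be coupled with a Brownian motion $G$ of covariance $\Phi$ so that*
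$$\Big\|\sup_{t\le T}|J_t-G_t|\Big\|_3\le C(d,\lambda)\,T^{1/2-\beta}\qquad\text{for all }T\ge1.$$

**Proof.** First take $J$ and $G$ independent. Let $m\ge1$, and let $\psi$ be smooth with bounded derivatives. By Taylor's formula, the generators of $J$ and $G$ applied to $\psi$ differ by at most $C\|D^3\psi\|_\infty$. Differentiating $\mathbb E\psi(J_s+G_{m-s})$ in $s$ gives
$$|\mathbb E\psi(J_m)-\mathbb E\psi(G_m)|\le Cm\|D^3\psi\|_\infty .$$

Mollify a 1-Lipschitz function at scale $m^{1/3}$. This changes it by $O(m^{1/3})$ and makes its third derivatives $O(m^{-2/3})$. By Kantorovich duality there is therefore a coupling with $\|J_m-G_m\|_1\le Cm^{1/3}$. Both variables have $L^5$ norm $O(\sqrt m)$, by Rosenthal's inequality. Interpolation gives
$$\|J_m-G_m\|_3\le C(m^{1/3})^{1/6}(m^{1/2})^{5/6}=Cm^{17/36}.$$

Use this coupling independently for the increments over the intervals $[(i-1)^2,i^2]$. Fill in the paths according to their conditional laws. Let $I=\lceil\sqrt T\rceil$. The differences of the increments are independent and centred. By Burkholder's inequality, the maximal error at the times $i^2\le I^2$ has $L^3$ norm at most
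$$C\Big(\sum_{i\le I}i^{17/18}\Big)^{1/2}\le CI^{35/36}.$$
By Doob's inequality, the largest oscillation of $J$ or $G$ inside these intervals has $L^3$ norm at most $C(\sum_{i\le I}i^{3/2})^{1/3}\le CI^{5/6}$. ∎

Let $0=\Pi_0<\Pi_1<\cdots$ be the times of a Poisson process of rate $1/\tau$, independent of everything in Section 4. Put
$$L_t=\sum_{k\ge1:\ \Pi_k\le t}X_k .$$
For $j\ge0$, let $L^j$ be the compensated sum of the terms with $2^{j-1}<w_k\le2^j$. These processes are independent. The process $2^{-j}L^j_{4^jt}$ has jumps of norm at most 1, and by (B1) its rate is bounded uniformly in $j$.

Apply Lemma 5 to each of these processes, using independent auxiliary randomness, and scale back. At scale $j$, the error on $[0,n]$ is $O(\sqrt n\,(4^j/n)^\beta)$ in $L^3$, provided $4^j\le n$. Now sum over $j\le l$ and write $L^{\le l}=\sum_{j\le l}L^j$. We obtain Brownian motions $G^l$ of covariance $\widehat\Sigma(2^l)$ such that
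$$\Big\|\sup_{t\le n}|L^{\le l}_t-G^l_t|\Big\|_3\le C\sqrt n\,(4^l/n)^\beta\qquad(4^l\le n). \tag{7}$$

The $G^l$ are partial sums of independent Brownian motions with uniformly bounded covariances. Also, $G^l$ is independent of the collection of marked points $(\Pi_k,X_k,w_k)$ with $w_k>2^l$.

The remaining jumps are described by
$$L_t=L^{\le l}_t+J^l_t-t\,\mathbf m_l,\qquad J^l_t=\sum_{\Pi_k\le t,\ w_k>2^l}X_k,\qquad|\mathbf m_l|\le C2^{-l}, \tag{8}$$
where $\mathbf m_l=\tau^{-1}\mathbb E[X_1;\,w_1>2^l]$. Here and below, sums over Poisson points have $k\ge1$.

**Lemma 6.** *Let $l=l(n)$ satisfy $2^l\ge c\sqrt n$ for some fixed $c>0$. Then*
$$\Xi_n=\sum_{\Pi_k\le2n,\ w_k>2^l}w_k$$
*is admissible.*

**Proof.** Let $y\ge\sqrt n$. Some term exceeds $y$ with probability at most $Cn/y^2$. The sum of the other terms has third moment $r_1^3+3r_1r_2+r_3$, where
$$r_i=(2n/\tau)\,\mathbb E[w_1^i;\,2^l<w_1\le y].$$
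We have $r_1\le C\sqrt n$, $r_3\le Cny$ and $r_2^2\le r_1r_3$. So the third moment is at most $Cny$. Apply Markov's inequality. ∎

We shall use the standard inequality
$$\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2} \tag{9}$$
for positive semidefinite matrices. By (H2), we also have $\|\Sigma_m-\Sigma_n\|\le C$ for $n\le m\le4n$. Hence $\|\Sigma_n\|\le C\log2n$.

**Proposition 7.** *There is a standard Brownian motion $B$ such that $\sup_{t\le n}|L_t-\Sigma_n^{1/2}B_t|$, for real $n\ge1$, is admissible.*

**Proof.** Add one independent standard Brownian motion to all the $G^l$, and call the results $\widetilde G^l$. Their covariances $A_l^2=\mathrm{Id}+\widehat\Sigma(2^l)$ are invertible.

Let $\mathcal I_0=[0,4)$ and $\mathcal I_i=[4^i,4^{i+1})$ for $i\ge1$. Define $B$ by $dB=A_i^{-1}d\widetilde G^i$ on $\mathcal I_i$. This is a standard Brownian motion.

Let $4^l\le n<4^{l+1}$ and $i\le l$. On $\mathcal I_i$, the process $\widetilde G^l-A_lB$ has the same increments as
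$$(G^l-G^i)+(A_i-A_l)B.$$
By (9), both summands are Brownian motions with covariance of norm at most $C(l-i)$. Therefore
$$\Big\|\sup_{t\le n}|\widetilde G^l_t-A_lB_t|\Big\|_3\le C\sum_{i\le l}2^i\sqrt{l-i}\le C\sqrt n .$$
The difference $\widetilde G^l-G^l$ contributes $O(\sqrt n)$ in $L^3$. So does $(A_l-\Sigma_n^{1/2})B$, by (B4) and (9). Now combine (7), (8) and Lemma 6. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### The time change

Let $k(t)=\#\{k\ge1:T_k\le t\}$. Put $P_t=S_t-S_{T_{k(t)}}$ for $t\ge T_0$, and $P_t=0$ otherwise. Write $H^v_k$ for the $\mathbb R^d$ component of $H_k$. Then
$$S_t=S_{t\wedge T_0}+H^v_{k(t)}+L_{\Pi_{k(t)}}+P_t,\qquad|P_t|\le w_{k(t)+1}. \tag{10}$$

Let $\bar k=\lfloor3n/2\tau\rfloor$, and let $\mathcal G_n$ be the event that
$$w_0\le n^{1/4},\qquad\max_{1\le k\le\bar k}\zeta_k\le n^{3/8},\qquad\max_{0\le k\le\bar k}\big(|T_k-k\tau|\vee|\Pi_k-k\tau|\big)\le n^{3/4}.$$
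The inequalities of von Bahr–Esseen and Doob give
$$\mathbb E\max_{k\le\bar k}\Big|\sum_{i\le k}(X'_i-\tau)\Big|^{3/2}\le Cn,$$
and likewise for $\Pi_k-k\tau$. Together with (B1)–(B3), this gives
$$\mathbb P(\mathcal G_n^c)\le Cn^{-1/8}. \tag{11}$$

For large $n$, on $\mathcal G_n$, we have $\Pi_{\bar k}\le2n$, and every $t\le n$ satisfies
$$k(t)<\bar k,\qquad|\Pi_{k(t)}-t|\le3n^{3/4},\qquad|\Pi_{k(t)+1}-t|\le3n^{3/4}. \tag{12}$$

Define
$$\operatorname{osc}_n(f)=\sup\{|f_s-f_t|:\ s,t\in[0,n],\ |s-t|\le3n^{3/4}\}.$$
Covering $[0,n]$ by $O(n^{1/4})$ intervals of length $3n^{3/4}$ shows that
$$\|\operatorname{osc}_n(B)\|_3\le C(n^{1/4}n^{9/8})^{1/3}=Cn^{11/24}. \tag{13}$$

### Proof of Theorem 1

Take $B$ from Proposition 7. For $t\le n$ we have $k(t)+1\le n':=\lceil n/\inf\varphi\rceil+1$. By (10) and (B1)–(B3), the family
$$\sup_{t\le n}|S_t-L_{\Pi_{k(t)}}|$$
is admissible. It remains to treat $Z_n=\sup_{t\le n}|L_{\Pi_{k(t)}}-\Sigma_n^{1/2}B_t|$.

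*Case $x\le n^{1/16}$.* We may assume that $n$ is large, since otherwise $x$ is bounded. By (11), $\mathbb P(\mathcal G_n^c)\le Cx^{-2}$. On $\mathcal G_n$, (9) and (12) give
$$Z_n\le\sup_{s\le2n}|L_s-\Sigma_{2n}^{1/2}B_s|+C\sup_{s\le2n}|B_s|+C\sqrt{\log2n}\;\operatorname{osc}_{2n}(B).$$
The right side is admissible, by Proposition 7 and (13).

*Case $x>n^{1/16}$.* We bound the two processes in $Z_n$ separately. For any fixed $c>0$,
$$\mathbb P\Big(\sqrt{\log2n}\,\sup_{t\le cn}|B_t|>x\sqrt n\Big)\le C(\log2n)^{3/2}x^{-3}\le Cx^{-2}.$$
This handles the Gaussian term. Next, the event $\{\Pi_{n'}\le2\tau n'\}$ has probability at least $1/2$. It is independent of the sums $L_{\Pi_k}=X_1+\dots+X_k$. Hence
$$\mathbb P\Big(\max_{k\le n'}|L_{\Pi_k}|>x\sqrt n\Big)\le2\,\mathbb P\Big(\sup_{t\le2\tau n'}|L_t|>x\sqrt n\Big).$$
By Proposition 7 and the Gaussian bound just proved, this is at most $Cx^{-2}$. ∎

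### Proof of Corollary 2

**(a)** By Theorem 1, $\Delta_n/a_n\to0$ in probability. So $S$ may be replaced by $\Sigma_n^{1/2}B$, for which the three statements are equivalent.

**(b)** By (9),
$$\max_{2^j\le n\le2^{j+1}}\Delta_n\le\Delta_{2^{j+1}}+C\sup_{t\le2^{j+1}}|B_t|.$$
This exceeds $\epsilon c_{2^j}$ with probability at most $C\epsilon^{-2}2^jc_{2^j}^{-2}$. The first claim follows from Cauchy condensation and the Borel–Cantelli lemma.

For the converse, put $c_n'=\max(c_n,\sqrt n)$. Condensation shows that $\sum(c_n')^{-2}=\infty$. Fix an integer $M>\mathbb Ew_1$. By (B1), almost surely $T_k\le Mk$ and $T_k-T_{k-1}\le k^{3/4}$ for all large $k$. By (B4) and the second Borel–Cantelli lemma, $\limsup|X_k|/c'_{Mk}=\infty$ a.s. Since $|S_{T_k}-S_{T_{k-1}}-X_k|\le C_*$, we obtain
$$\limsup\operatorname{osc}_n(S)/c'_n=\infty\quad\text{a.s.}$$
This statement concerns $S$ alone. For any Brownian motion, Gaussian tail bounds and Borel–Cantelli give $\operatorname{osc}_n(\Sigma_n^{1/2}B)=o(\sqrt n)$ a.s. Both remaining claims follow.

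**(c)** Let $c_n$ be the denominator in (c). Differentiation shows that it is eventually increasing. The substitution $y=L_3n$ compares $\sum c_n^{-2}$ with $\int^\infty(1+e^y\sin^2y)^{-1}dy$. This integral converges, because the period around $\pi m$ contributes $O(e^{-\pi m/2})$.

By (a), (b) and the classical LIL,
$$S_n=\sqrt{\log n}\;\Sigma^{1/2}B_n+o(c_n)\quad\text{a.s.}$$
The classical LIL now gives the upper bound.

For the lower bound, let $b$ be the component of $B$ along a leading eigenvector of $\Sigma$. Fix $\epsilon\in(0,1)$ and an integer $q\ge2$, and put $n_k=q^k$. Restrict $k$ to the set $\bigcup_m[e^{e^{\pi m}},2e^{e^{\pi m}}]$. On the $m$-th interval, $L_3n_k=\pi m+O(e^{-\pi m})$. So $L_2n_k\,\sin^2(L_3n_k)\to0$ along this set.

The events
$$b_{n_k}-b_{n_{k-1}}>(1-\epsilon)\sqrt{2(n_k-n_{k-1})L_2n_k}$$
are independent, and have probability at least $1/k$ for large $k$. The sum of $1/k$ over the restricted set diverges, so infinitely many of them occur. Bound $b_{n_{k-1}}$ by the classical LIL. Then let $q\to\infty$ and $\epsilon\to0$. ∎

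## 7. Proof of Theorem 3

We use Strassen's theorem: $d_P$ is the infimum of those $\epsilon$ for which some coupling has distance greater than $\epsilon$ with probability at most $\epsilon$.

### Part (a)

Theorem 1 gives $\|\Delta_n/a_n\|_p=O((\log n)^{-1/2})$. It also gives $\mathbb P(\Delta_n/a_n>\epsilon)\le C/(\epsilon^2\log n)$. This bound equals $\epsilon$ when $\epsilon=(C/\log n)^{1/3}$. ∎

### Part (b)

Let $k_n=\lfloor(n-n^{3/4})/\tau\rfloor$ and $M_n=\max_{k\le k_n}|X_k|$. By (B4),
$$\begin{aligned}\mathbb P(M_n>x\sqrt n)&\to1-e^{-\kappa/x^2}&&\text{for fixed }x>0,\\ \mathbb P(M_n>x_n\sqrt n)&\sim\kappa x_n^{-2}&&\text{if }x_n\to\infty.\end{aligned} \tag{14}$$
The limit law in the first line has $p$-th moment $\kappa^{p/2}\Gamma(1-p/2)$.

For large $n$, on $\mathcal G_n$, each block $k\le k_n$ ends by time $n$ and lasts at most $3n^{3/4}$. So $\operatorname{osc}_n(S)\ge M_n-C_*$ on $\mathcal G_n$.

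A coupling of $W_n$ with $B^{\Theta'_n}$ is, after rescaling, a coupling of $S$ with a Brownian motion $G$ on $[0,n]$ of covariance $O(\log n)$. In any such coupling,
$$\sup_{t\le n}|S_t-G_t|\ge\tfrac12\big(\operatorname{osc}_n(S)-\operatorname{osc}_n(G)\big).$$
By (13), $\|\operatorname{osc}_n(G)\|_3=O(n^{11/24}\sqrt{\log n})$. The bound for $\mathcal W_p$ follows from (11), (14) and Fatou's lemma.

Suppose that $d_P<\epsilon:=c(\log n)^{-1/3}$ along a subsequence. Along it,
$$\mathbb P\big(\operatorname{osc}_n(S)>2\epsilon a_n+\sqrt n\big)\le\epsilon+\mathbb P(\operatorname{osc}_n(G)>\sqrt n)=(1+o(1))\,\epsilon .$$
By (11) and (14), the left side is at least $(1+o(1))\,\kappa/(4\epsilon^2\log n)$. Hence $c^3\ge\kappa/4$. ∎

### Part (c)

We must construct a coupling whose error is essentially half the largest jump. We replace each large jump by a slow ramp that pauses at its midpoint. The small jumps produce a Brownian motion with variance of order $n\log n$. Adding the centred ramps, which have size $\sqrt n$, barely changes its law. The next lemma makes this precise.

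**Lemma 8.** *Let $B$ be a standard Brownian motion on $[0,n]$. Let $h$ be an independent, integrable, mean zero random element of the Cameron–Martin space, with norm $|h|_H=(\int|h'|^2)^{1/2}$. For $1\le q\le2$, the total variation distance between the laws of $B+h$ and $B$ is at most $3\,\mathbb E|h|_H^q$.*

**Proof.** For deterministic $h$, put $s=|h|_H$ and $Z=\int h'\cdot dB$. For any Borel set $E$, the Cameron–Martin formula gives
$$\big|\mathbb P(B+h\in E)-\mathbb P(B\in E)-\mathbb E[1_E(B)Z]\big|\le\mathbb E|e^{Z-s^2/2}-1-Z|.$$
The right side is at most $\min\{(e^{s^2}-1-s^2)^{1/2},\,2+s\}\le3s^q$. The term $\mathbb E[1_E(B)Z]$ is a bounded linear functional of $h$, so it vanishes when we average over $h$. ∎

**The coupling.** Fix $N\ge1$, $\delta\in(0,1)$, $a\in(0,1)$ and $q\in[1,2)$. Constants may depend on these parameters unless stated otherwise. Let $\ell=n(\log n)^{-a}$, and choose $l$ with $\delta\sqrt n/2<2^l\le\delta\sqrt n$. Call $k\ge1$ *big* if $w_k>2^l$.

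Let $\chi$ be the continuous function equal to $0$ on $(-\infty,-2]$, to $\frac12$ on $[-1,1]$, and to $1$ on $[2,\infty)$, and linear in between. For $t\in[0,n]$ put
$$h_t=\sum_{k\text{ big},\ 2\ell<\Pi_k\le2n}X_k\,\chi\Big(\frac{t-\Pi_k}\ell\Big).$$
This process is independent of $G^l$. It satisfies $h_0=0$ and $|h|_H\le\Xi_n/\sqrt\ell$.

As functions of $s\in[0,2n]$, the quantities $1_{\{s>2\ell\}}\chi((t-s)/\ell)$ and $1_{\{s\le t\}}$ differ only on a set of length at most $6\ell$. Hence
$$\sup_{t\le n}|\mathbb Eh_t-t\,\mathbf m_l|\le6\ell\,|\mathbf m_l|=o(\sqrt n). \tag{15}$$

Let $A=\widehat\Sigma(2^l)^{1/2}$. By (B4), $A^2=\Sigma_n+O(1)$. Also $\Sigma_n/\log n\to\Sigma$, and the square root is smooth near the invertible matrix $\Sigma$. So $\|A^{-1}\|$ and $\|A-\Sigma_n^{1/2}\|$ are both $O((\log n)^{-1/2})$.

Apply Lemma 8 to $A^{-1}G^l$ and $A^{-1}(h-\mathbb Eh)$. By Lemma 6, the total variation distance is $O((\log n)^{-(1-a)q/2})$. A maximal coupling now gives a standard Brownian motion $B'$ on $[0,n]$ for which the event
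$$\mathcal E_n=\mathcal G_n\cap\{AB'=G^l+h-\mathbb Eh\text{ on }[0,n]\}$$
satisfies
$$\mathbb P(\mathcal E_n^c)=O\big((\log n)^{-(1-a)q/2}\big). \tag{16}$$
We shall estimate $\Delta_n'=\sup_{t\le n}|S_t-\Sigma_n^{1/2}B'_t|$.

**The minor terms.** Let $t\le n$ and $k=k(t)$. Put
$$R_t=J^l_{\Pi_k}+P_t-h_t.$$
On $\mathcal E_n$, (8) and (10) give
$$\begin{aligned}S_t-\Sigma_n^{1/2}B_t'-R_t={}&S_{t\wedge T_0}+H_k^v+\big(L^{\le l}_{\Pi_k}-G^l_{\Pi_k}\big)+\big(G^l_{\Pi_k}-G^l_t\big)\\&+\big(\mathbb Eh_t-\Pi_k\mathbf m_l\big)+\big(A-\Sigma_n^{1/2}\big)B'_t .\end{aligned}$$
Let $E_n$ be $1_{\mathcal E_n}$ times the supremum over $t\le n$ of the norm of the right side.

The second term is bounded by (B2), using $\bar k\le3n/(2N\bar\varphi)$. The third is bounded by (7). The other four are $o(\sqrt n)$ in $L^3$, by the definition of $\mathcal G_n$, by (12), (13) and (15), and by the bound on $A-\Sigma_n^{1/2}$. Thus
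$$\|E_n\|_3\le\big(C_*N^{-1/2}+C_N\delta^{2\beta}+o(1)\big)\sqrt n, \tag{17}$$
where $C_*$ is independent of $N$ and $\delta$, and $C_N$ is independent of $\delta$.

**The main term.** On $\mathcal G_n$ we always have
$$|R_t|\le2\Xi_n+\delta\sqrt n.$$

Let $\mathcal S_n$ be the event that no big $k$ has $\Pi_k\le2\ell$, and that the big Poisson points in $[0,2n]$ are more than $4\ell$ apart. Big points have rate $O(1/n)$, so $\mathbb P(\mathcal S_n^c)=O((\log n)^{-a})$.

Let $M'_n=\max\{|X_k|:k\ge1,\ \Pi_k\le n+2\ell\}$. Its distribution function is
$$\exp\big(-(n+2\ell)\,\tau^{-1}\,\mathbb P(|X_1|>y)\big).$$
So $M'_n$ is admissible and satisfies (14).

Let $e_n$ be the largest value of $e$ among the excursions that start during $(0,n]$. Empty maxima are zero. By stationarity, the expected number of these excursions with $e>y$ is $n\mu(e>y)/\bar\varphi$. So (S) gives
$$\mathbb P(e_n>y)\le n\cdot o(y^{-2})\quad(y\to\infty),\qquad\|e_n\|_p=o(\sqrt n). \tag{18}$$
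The second statement follows from the first by dominated convergence.

We claim that, for large $n$, on $\mathcal G_n\cap\mathcal S_n$,
$$\sup_{t\le n}|R_t|\le\tfrac12M_n'+e_n+\delta\sqrt n. \tag{19}$$

Take $n$ so large that $3n^{3/4}<\ell$. On this event,
$$R_t=P_t+\sum_{i\text{ big},\ \Pi_i\le2n}X_i\Big(1_{\{i\le k\}}-\chi\Big(\frac{t-\Pi_i}\ell\Big)\Big).$$
By (12), the coefficient of $X_i$ vanishes when $|t-\Pi_i|>2\ell$. So at most one big index $i$ contributes, and it satisfies $|X_i|\le M_n'$. There are two cases.

*Case 1: $k+1$ is not big.* Then $|P_t|\le\delta\sqrt n$. If $i\le k$, then $\Pi_i\le t+\ell$, so the value of $\chi$ is at least $\frac12$. If $i>k$, then $\Pi_i\ge t-\ell$, so the value of $\chi$ is at most $\frac12$. In both situations the coefficient has modulus at most $\frac12$. This gives the bound in (19).

*Case 2: $k+1$ is big.* By (12), $i=k+1$ and $R_t=P_t-\frac12X_{k+1}$. Consider the exceptional excursion of this block in (B1), and let $V_*$ be its total increment. By (B1) and (B2),
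$$|V_*-X_{k+1}|\le C_*+\zeta_{k+1}.$$
The vector $P_t$ is within $\zeta_{k+1}$ of the increment accumulated by that excursion up to time $t$, which is zero if the excursion has not begun. That increment is within $\frac12|V_*|+e_n$ of $\frac12V_*$. Hence
$$|R_t|\le\tfrac12|X_{k+1}|+e_n+2\zeta_{k+1}+C_*.$$
Since $\zeta_{k+1}\le n^{3/8}$, this proves (19).

Combining these estimates, on $\mathcal E_n$ we have
$$\Delta_n'\le\tfrac12M'_n+e_n+\delta\sqrt n+E_n+2\,\Xi_n1_{\mathcal S_n^c}. \tag{20}$$

**The Wasserstein distance.** Choose $a$, $q$ and $p'$ so that $p<p'<(1-a)q$. With $B$ as in Theorem 1,
$$\Delta_n'\le\Delta_n+C\sqrt{\log n}\,\sup_{t\le n}(|B_t|+|B'_t|).$$
Hölder's inequality and (16) therefore give
$$\|\Delta_n'1_{\mathcal E_n^c}\|_p\le o(\sqrt n)+C\sqrt{n\log n}\;\mathbb P(\mathcal E_n^c)^{1/p'}=o(\sqrt n).$$
Similarly, Lemma 6 gives $\|\Xi_n1_{\mathcal S_n^c}\|_p=o(\sqrt n)$. Since $M'_n$ is admissible, the $p$-th moment of $M_n'/\sqrt n$ converges to that of the limit law in (14). By (17), (18) and (20),
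$$\limsup\,(\log n)^{1/2}\,\mathcal W_p(W_n,B^{\Theta_n})\le\tfrac12\sqrt\kappa\,\Gamma(1-\tfrac p2)^{1/p}+\delta+C_N\delta^{2\beta}+C_*N^{-1/2}.$$
Let $\delta\to0$ and then $N\to\infty$.

**The Prokhorov distance.** Take $N=1$, $\delta=\frac12$, $a=\frac25$ and $q=\frac32$. Then $\mathbb P(\mathcal E_n^c\cup\mathcal S_n^c)=O((\log n)^{-2/5})$.

Let $c^3>\kappa/4$, and choose $\gamma\in(0,1)$ with $\gamma^2c^3>\kappa/4$. Put $\epsilon=c(\log n)^{-1/3}$ and $y=\epsilon a_n$, so that $y/\sqrt n\sim c(\log n)^{1/6}$. By (17) and (18),
$$\mathbb P\big(e_n+\delta\sqrt n+E_n>(1-\gamma)y\big)=o(n/y^2)=o(\epsilon).$$
By (20) and (14), for large $n$,
$$\mathbb P(\Delta_n'>y)\le\mathbb P(M_n'>2\gamma y)+o(\epsilon)=\Big(\frac\kappa{4\gamma^2c^3}+o(1)\Big)\epsilon<\epsilon .$$
So $d_P(W_n,B^{\Theta_n})\le c(\log n)^{-1/3}$ eventually. Together with part (b), this proves part (c). ∎
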